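\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}\def\C{{\mathbb C}}\def\F{{\mathbb F}}
\def\D{{\mathbf D}}\def\g{{\mathbf g}}\def\G{\Gamma}
\def\Ac{{\mathcal A}}\def\Hc{{\mathcal H}}\def\Uc{{\mathcal U}}\def\Vc{{\mathcal V}}
\def\Fa{{\mathfrak a}}\def\Ft{{\mathfrak t}}\def\Ff{{\mathfrak f}}
\def\id{{\rm id}}\def\sg{{\rm sg}}\def\p{\partial}

\begin{document}
\title{\bf Injectivity of the Connes-Moscovici characteristic map via almost closed chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Connes-Moscovici characteristic map turns the Gelfand-Fuks classes into cyclic cocycles on $C_c^\infty(F^+)\rtimes\G$. We prove that, in every codimension and for every dense group $\G$ of diffeomorphisms, all these classes are linearly independent in the continuous periodic cyclic cohomology of the smooth completion of this algebra. More generally, no nonzero class has a primitive that is bounded near the identity of $\G$. No continuity or measurability in the group variables is assumed. The proof realizes each class on finite chains of diffeomorphisms whose boundaries are arbitrarily small. The classical problem, in which the primitive is unrestricted, remains open.
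\end{abstract}

\section{Introduction}

Let $\D$ be the group of orientation preserving diffeomorphisms of $\R^n$ with the compact-open $C^\infty$ topology. It acts on the bundle $F^+=\R^n\times{\rm GL}_n^+(\R)$ of positive frames and preserves a volume form $\varpi$. For a subgroup $\G\subset\D$, the crossed product $\Ac_\G=C^\infty_c(F^+)\rtimes\G$ is spanned by monomials $U_gf$, where $U_gfU_g^{-1}=g\cdot f$. Connes and Moscovici \cite{CM98} constructed a Hopf algebra $\Hc_n$ acting on $\Ac_\G$. Together with the trace $\tau(\sum U_gf_g)=\int f_1\varpi$, it defines the characteristic map
\begin{equation}
\chi(h^1\otimes\cdots\otimes h^k)(a_0,\dots,a_k)=\tau\big(a_0\,h^1(a_1)\cdots h^k(a_k)\big).
\end{equation}
They identified $HP^\bullet(\Hc_n,\C_\delta)$ with the Gelfand-Fuks cohomology of the Lie algebra $\Fa_n$ of formal vector fields. Explicit cocycles were written in codimension $1$ by Connes-Moscovici, in codimension $2$ by Rangipour-S\"utl\"u \cite{RS}, and in all codimensions by Moscovici \cite{Mo}.

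\medskip
\noindent These constructions leave open whether the resulting cyclic classes are nonzero. The introduction of \cite{RS} describes the Gelfand-Fuks cohomology as a direct summand of $HP^\bullet(\Ac_\G)$, but injectivity on cochains does not imply this; see Remark \ref{rem-free}. The usual way to detect a class is to evaluate it on a foliation, as in \cite{He,Hu24}, and the known examples reach only part of the Vey basis. The independence of all secondary classes was announced by Fuks \cite{Fu} and is still an open problem \cite{Hu08}, \cite[Problem 5.8]{Hu23}. On the other hand, van Est type theorems compute the cohomology of cochains that depend smoothly or continuously on the diffeomorphisms \cite{AC,Na}. A cyclic cochain on a crossed product by a discrete group has no such regularity.

\medskip
\noindent In this paper we show that a bound can replace regularity. Let $\Ac^\infty_\G$ be the completion of $\Ac_\G$ in the seminorms
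\begin{equation}\label{seminorms}
a\mapsto\|h(a)\|,\quad h\in\Hc_n,\qquad \Big\|\sum U_gf_g\Big\|=\sum_g\Big(\sup|f_g|+\int|f_g|\,\varpi\Big).
\end{equation}
By the Leibniz rule this is a Fr\'echet algebra, and all characteristic cochains are continuous on it. We call a cochain \emph{locally bounded} if it satisfies estimates that are uniform on compact sets of group elements near the identity (Definition \ref{def-lb}).

\begin{theorem}\label{main}
Let $n\ge1$ and let $\G$ be any dense subgroup of $\D$. If $\xi$ is a periodic Hopf-cyclic cocycle of $\Hc_n$ and $\chi(\xi)=(b+B)\psi$ with $\psi$ locally bounded, then $\xi$ is a coboundary. In particular:
\begin{enumerate}
\item[(a)] The map $\chi:HP^\bullet(\Hc_n,\C_\delta)\to HP^\bullet(\Ac_\G^\infty)$ into continuous periodic cyclic cohomology is injective.
\item[(b)] For $\G=\D$, no nonzero class in $HP^\bullet(\Hc_n,\C_\delta)$ becomes the coboundary of a cochain that is continuous in the functions and depends only on the germs of the diffeomorphisms along their supports.
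\end{enumerate}
\end{theorem}

\noindent The group $\G$ may be countable, and the theorem covers the rigid classes as well as the variable ones. It does not prove injectivity into the cohomology of Haefliger's classifying space. Remark \ref{rem-open} explains what is missing for arbitrary cochains.

\medskip
\noindent To exclude a bounded primitive one does not need a cycle. It is enough to have chains on which the class stays away from zero while the $\ell^1$-norm of the boundary tends to zero. We build them in three steps. First we smear a Lie algebra cycle into a cycle of measures. Then we approximate the measure cycle by almost-representations of one fixed finitely presented group. Finally we lift a cycle of this group to a free group, where almost-representations are representations, at the cost of a small boundary.

\medskip
\noindent Several ingredients have earlier sources. Measure cycles go back to Thurston \cite{Th}. Our smearing measure plays the role of Shavgulidze's quasi-invariant measures \cite{Sh}, and is obtained by an iteration of Nash-Moser type. The permutations in Subsection \ref{sub-discrete} are Gaifullin's \cite{Ga}. The lifting lemma combines the minimal ideal technique for compact semigroups \cite{HS} with Day's convexity argument \cite{Da}. Its degree two case is closely related to a theorem of Bouarich \cite{Bo}; we use the lemma as a tool and claim no priority for it. The closest finite dimensional result known to us is Farre's theorem on bounded volume classes of dense representations \cite{Fa}.

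\medskip
\noindent Throughout the paper $m=n^2+n$, so that $F^+$ is open in $\R^m$. A \emph{box} is a compact product of nondegenerate intervals contained in $F^+$. The letter $\Uc$ denotes a symmetric open neighborhood of $1\in\D$. We write $G\subset\D$ for the Fr\'echet Lie group of diffeomorphisms $x\mapsto x+u(x)$ with $u$ periodic under $2\pi\mathbb Z^n$, and $\Ft$ for the Lie algebra of real vector fields with trigonometric polynomial coefficients. We put $[k]=\{0,\dots,k\}$.

\section{Preliminaries}

In this section we fix the three complexes used below and state the results we take from the literature.

\subsection{Periodic cyclic cochains}

For an algebra $A$ with unitization $\tilde A$, let
\[
CP_\bullet(A)=A\times\prod_{k\ge1}\tilde A\otimes A^{\otimes k}
\]
be the periodic complex, with differential $b+B$. A periodic cochain is a functional that involves finitely many factors, hence a finite family of multilinear forms on $A$. For Fr\'echet algebras we use completed projective tensor products and continuous cochains. Multidifferential cochains, such as the characteristic ones, are evaluated on $1\in\tilde A$ by substituting a function equal to $1$ on a large compact set. We use normalized Hopf-cyclic cochains.

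For a box $P$ let $A_P$ be the nuclear Fr\'echet algebra of smooth functions supported in $P$. It is the $m$-fold smooth suspension of $\C$. Excision and diffeotopy invariance \cite{Cu} give the following standard fact.
\begin{itemize}
\item[(P1)] $HP_\bullet(A_P)$ is one dimensional and lies in parity $m$. The fundamental cocycle $\int f_0\,df_1\cdots df_m$ is nonzero on it. For a finite set $I$, a corner embedding induces $HP_\bullet(A_P)\cong HP_\bullet(M_I(A_P))$.
\end{itemize}

\begin{definition}\label{def-lb}
A periodic cochain $\psi$ on $\Ac_\G$ is \emph{locally bounded} if there are a box $P$ and a neighborhood $\Uc$ with the following property. For each compact $K\subset\Uc$ there are $C,r$ such that every component of $\psi$ satisfies
\begin{equation}\label{lb}
|\psi(U_{g_0}f_0,\dots,U_{g_k}f_k)|\le C\prod_i\|f_i\|_{C^r},\qquad g_i\in K\cap\G,\quad f_i\in A_P.
\end{equation}
\end{definition}

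For $h\in\Hc_n$ one has $h(U_gf)=U_gL_{h,g}f$, where $L_{h,g}$ is a differential operator of order bounded in terms of $h$, with coefficients continuous in $g$. Hence every cochain that is continuous for the seminorms \eqref{seminorms} satisfies \eqref{lb} for all $P$ and $\Uc$. This applies to the image of $\chi$.

\subsection{The Bott complex and Connes' map}

Let $C^{k,q}$ be the space of alternating equivariant maps $\gamma:\D^{k+1}\to\Omega^q(F^+)$ that are continuous, and smooth on $G^{k+1}$. The total differential is ${\bf d}=\delta+(-1)^kd$, where $\delta$ is the simplicial coboundary.

Connes \cite[Theorem III.2.14]{Co} defines a chain map $\Phi$ from this complex to the periodic cochains of $\Ac_\G$. His construction applies to any group acting on an oriented $m$-manifold and preserving the orientation. We need only the shape of the formula. The cochain $\Phi(\gamma)$ has degree $l=k+m-q$, and vanishes on monomials whose group elements do not multiply to $1$. On $a_r=U_{g_r}^{-1}f_rU_{g_{r+1}}$, with $g_{l+1}=g_0$, it is a linear combination with universal coefficients of the integrals
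\begin{equation}\label{shape}
\int\gamma(g_{i_0},\dots,g_{i_k})\wedge\phi_0\wedge\dots\wedge\phi_l,\qquad \phi_r\in\{f_r,df_r\}.
\end{equation}
In particular $\Phi(\gamma)$ satisfies \eqref{lb} for all $P$ and $\Uc$.

Let $I$ be a finite set. View it as a cyclic group acting on $F^+\times I$. The crossed product is $M_I(C_c^\infty(F^+))$, and equivariant cochains are the same as arbitrary alternating maps $I^{k+1}\to\Omega^q(F^+)$. So \eqref{shape} also defines a chain map $\Phi_I$ from such maps to periodic cochains of $M_I(C_c^\infty(F^+))$.

For $\g=(g_i)\in\G^I$, the homomorphism $fe_{ab}\mapsto U_{g_a}^{-1}fU_{g_b}e_{ab}$, followed by the generalized trace, gives a chain map
\[
j_\g:CP_\bullet(M_I(C_c^\infty(F^+)))\to CP_\bullet(\Ac_\G),\qquad j_{h\g}(h\cdot x)=j_\g(x).
\]
The next properties are read off from \eqref{shape} and Connes' normalization.
\begin{itemize}
\item[(P2)] One has $j_\g^*\Phi(\gamma)=\Phi_I(\g^*\gamma)$. The maps $\Phi_I$ commute with restriction to subsets of $I$ and with the action of $\D$. On chains supported in a set, $\Phi_I(\gamma)$ depends only on the values of $\gamma$ over that set. If $|I|=1$, then $\Phi_I(1)$ is a nonzero multiple of the fundamental cocycle.
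\end{itemize}

A continuous cochain $\omega$ of $\Fa_n$ determines a $\D$-invariant form $\tilde\omega$ on the bundle $F^\infty$ of frames of infinite order. A torsion free connection $\nabla$ determines a section $s_\nabla:F^+\to F^\infty$ by the jets of its exponential maps. With $\nabla$ the standard flat connection, put
\begin{equation}\label{vanEst}
\Vc\omega(g_0,\dots,g_k)=\int_{\Delta^k}s^*\tilde\omega,\qquad s(t,y)=s_{\sum t_a\,g_a\nabla}(y).
\end{equation}
The Connes-Moscovici isomorphism \cite[Theorem 11]{CM98}, in the form given in \cite{Mo}, reads as follows.
\begin{itemize}
\item[(P3)] $\Vc$ is a chain map. There is a quasi-isomorphism $\kappa$ from the continuous cochains of $\Fa_n$, graded by parity shifted by $m$, to the periodic Hopf-cyclic complex of $\Hc_n$, such that $\chi\circ\kappa=\Phi\circ\Vc$.
\end{itemize}

\subsection{Small simplices}

A \emph{$k$-simplex} of a group is a tuple $(g_0,\dots,g_k)$ modulo left translation. Finite real combinations of simplices form the bar complex $(C_\bullet,\p)$, which we give the $\ell^1$-norm. For a subset $K$ of the group, a simplex is \emph{$K$-small} if all $g_a^{-1}g_b$ lie in $K$. A \emph{local cochain} is a function on the $\Uc$-small simplices of $\D$, for some $\Uc$. It is \emph{regular} if it is continuous, and smooth on simplices of $G$.

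For a smooth function $\phi$ near the diagonal of $G^{k+1}$ define a $k$-form on $G$ by
\[
(\lambda\phi)_g(v_1,\dots,v_k)=\sum_{\pi\in S_k}{\rm sgn}(\pi)\,\p^{(1)}_{v_{\pi(1)}}\cdots\p^{(k)}_{v_{\pi(k)}}\phi(g,\dots,g),
\]
where $\p^{(i)}$ differentiates in the variable $g_i$. This is the usual map from Alexander-Spanier cochains to forms, and $\lambda\delta=d\lambda$. It sends regular local cochains to left invariant forms, that is, to Lie algebra cochains.

\section{Measure cycles}

In this section we replace a cycle of the Lie algebra $\Ft$ by a measure on simplices. As $G$ has no Haar measure, we first construct a measure for which integration by parts is possible.

\subsection{A differentiable measure}

\begin{lemma}\label{lem-measure}
Every neighborhood of $1$ in $G$ contains a compact set $L\ni1$ carrying a probability measure $\mu$ with the following property. For each $X\in\Ft$ there is a finite signed measure $\mu_X$ on $L$ such that
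\begin{equation}\label{ibp}
\int\frac{d}{dt}\Big|_{t=0}\phi(e^{tX}\circ a)\,d\mu(a)=\int\phi\,d\mu_X
\end{equation}
for every smooth function $\phi$ defined near $L$.
\end{lemma}

\begin{proof}
For periodic functions we use the Banach algebra norms $\|u\|_\sigma=\sum_\zeta|\hat u(\zeta)|e^{\sigma|\zeta|}$. Fix a small $\rho>0$ and put
\[
N_k=2^{k^2},\qquad \sigma_k=N_k^{-1},\qquad \rho_k=\rho\,2^{-k^3}.
\]
Let $\Pi_k$ be the Fourier projection to frequencies $|\zeta|\le N_k$, and $E_k=\Pi_k\Ft$. Then $\dim E_k\le CN_k^n$. Take a product of one dimensional bump densities, of width comparable to $\rho_k/\dim E_k$, in the real Fourier coordinates. This gives a smooth probability density $h_k$ on $E_k$, supported in $\|u\|_0\le\rho_k$, with
\begin{equation}\label{bump}
\int|\p_vh_k|\le CN_k^n\rho_k^{-1}\|v\|_0,\qquad v\in E_k.
\end{equation}
Let $u_1,u_2,\dots$ be independent with these densities. Put $a_k=\id+u_k$ and $a=a_1\circ\dots\circ a_M$.

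We have $\sum_k\|u_k\|_{C^r}\le C_r\rho$ for every $r$. Concatenating the paths $\id+tu_k$ exhibits $a$ as the end of an isotopy whose generating field $v_t$ satisfies $\int\|v_t\|_{C^r}dt\le C_r'\rho$. Gronwall's inequality gives $\|a-\id\|_{C^r}\le C_r''\rho$ for all $r$, independently of $M$. These inequalities define a compact set $L$, which lies in the given neighborhood when $\rho$ is small.

Define vector fields $Y_k$, depending only on $u_1,\dots,u_{k-1}$, by
\begin{equation}\label{recursion}
Y_1=X,\qquad Y_k\circ a_k=\Pi_kY_k+Da_k\cdot Y_{k+1}.
\end{equation}
Let $y_k$ be the supremum of $\|Y_k\|_{\sigma_{k-1}}$ over all samples. We have $\|u_k\|_{\sigma_k}\le e\rho_k\le\sigma_k/4$ and $\|Du_k\|_{\sigma_k}\le1/4$. Since $2\sigma_k\le\sigma_{k-1}$,
\begin{align*}
\|Y_k\circ a_k-Y_k\|_{\sigma_k}&\le\sum_\zeta|\hat Y_k(\zeta)|e^{\sigma_k|\zeta|}\big(e^{|\zeta|\|u_k\|_{\sigma_k}}-1\big)\le CN_k\rho_k\,y_k,\\
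\|Y_k-\Pi_kY_k\|_{\sigma_k}&\le\exp(1-2^{2k-1})\,y_k.
\end{align*}
Hence $y_{k+1}\le C2^{-k^3/2}y_k$, and $y_k\le C^k2^{-k^2(k-1)^2/8}y_1$. It follows that
\begin{equation}\label{summable}
\sum_kN_k^n\rho_k^{-1}y_k<\infty,\qquad Y_k\to0\ \text{ in $C^\infty$, uniformly in the sample.}
\end{equation}

For $k\le M+1$ let $V_k$ be the tangent vector at $t=0$ to the path $a_1\cdots a_{k-1}e^{tY_k}a_k\cdots a_M$. By \eqref{recursion}, $V_k-V_{k+1}$ is the derivative of $a$ with respect to $u_k$ in the direction $\Pi_kY_k$. This direction does not depend on $u_k$, so we may integrate by parts in $u_k$. Summing over $k$ we obtain
\[
\mathbb E\,d\phi(V_1)=\int\phi\,d\mu_{X,M}+\mathbb E\,d\phi(V_{M+1}),
\]
where $\mu_{X,M}$ is a signed measure on $L$. Its mass is bounded independently of $M$ by \eqref{bump} and \eqref{summable}. The last term tends to zero by \eqref{summable}. Let $\mu$ be a weak limit of the laws of $a$ along a subsequence, and $\mu_X$ a weak limit of $\mu_{X,M}$ along a further subsequence.
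\end{proof}

\subsection{Smearing a Lie algebra cycle}

\begin{definition}
A \emph{measure $p$-cycle}, $p\ge1$, is a finite real measure with compact support on the space of $p$-simplices of $\D$, whose push-forward by each face map is zero.
\end{definition}

\begin{proposition}\label{prop-measure}
Let $z\in\wedge^p\Ft$ be a Lie algebra cycle, $p\geq1$. For every $\Uc$ there is a measure $p$-cycle $\nu$, supported on $\Uc$-small simplices, such that
\[
\int c\,d\nu=\langle\lambda c,z\rangle
\]
for every alternating regular cocycle $c$ on $\Uc$-small simplices.
\end{proposition}

\begin{proof}
Choose $L$ and $\mu$ in Lemma \ref{lem-measure} with $L^{-1}L\subset\Uc$. For a smooth cochain $\phi$ on $\Uc$-small simplices of $G$ put, near the diagonal,
\[
S\phi(g_0,\dots,g_k)=\int({\rm Alt}\,\phi)(g_0a_0,\dots,g_ka_k)\,d\mu(a_0)\cdots d\mu(a_k),
\]
where Alt is the antisymmetrizing projection. The operator $S$ commutes with $\delta$. Applying \eqref{ibp} once in each of the last $p$ variables gives
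\[
\lambda S\phi(X_1,\dots,X_p)=p!\int{\rm Alt}\,\phi\ d(\mu\otimes\mu_{X_1}\otimes\dots\otimes\mu_{X_p}).
\]
So there is an alternating measure $\nu$, with compact support in the $\Uc$-small simplices of $G$, such that $\int\phi\,d\nu=\langle\lambda S\phi,z\rangle$.

Let $\phi$ be smooth of degree $p-1$, and let $\p_i$ denote the $i$th face map. Since $\nu$ is alternating and $z$ is a cycle,
\[
(-1)^i(p+1)\int\phi\circ\p_i\,d\nu=\int\delta\phi\,d\nu=\langle d\lambda S\phi,z\rangle=0.
\]
Smooth functions are uniformly dense on compact sets by the Stone-Weierstrass theorem. Hence $\nu$ is a measure cycle.

If $c$ is an alternating cocycle, the prism formula shows that $Sc-c$ is the coboundary of the smooth cochain
\[
\sum_{i=0}^{p-1}(-1)^i\int c(g_0,\dots,g_i,g_ia_i,\dots,g_{p-1}a_{p-1})\,d\mu^{\otimes p}.
\]
Therefore $\int c\,d\nu=\langle\lambda Sc,z\rangle=\langle\lambda c,z\rangle$.
\end{proof}

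\section{Almost closed chains}

In this section we pass from measure cycles to finite chains in $\G$. Rounding each simplex separately is not enough: faces that used to cancel become close but distinct, and the norm of the boundary stays large. The first subsection supplies the cancellation. The other two arrange for it to be needed in one fixed group only.

\subsection{Lifting a cycle through a surjection}

Let $Q$ be a group with a character $\sg:Q\to\{\pm1\}$. We write $C_k(Q,\sg)$ for the real span of tuples modulo the relations
\[
(qq_0,\dots,qq_k)=\sg(q)\,(q_0,\dots,q_k).
\]
The symbols $[q_1|\cdots|q_k]=(1,q_1,q_1q_2,\dots)$ form a basis, which defines the $\ell^1$-norm.

\begin{lemma}\label{lem-lift}
Let $\F\to Q$ be a surjective homomorphism, $\sum a_i\theta_i\in C_p(Q,\sg)$ a cycle, and $\epsilon>0$. Each tuple $\theta_i$ can be replaced by a finite convex combination $\tilde\theta_i$ of its lifts to $\F$ so that $\|\p\sum a_i\tilde\theta_i\|<\epsilon$ in $C_{p-1}(\F,\sg)$.
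\end{lemma}

\begin{proof}
A mean on $\F$ is a positive normalized functional on $\ell^\infty(\F)$. Means are multiplied by
\[
(xy)(\phi)=\int dx(g)\int dy(h)\,\phi(gh).
\]
This product is associative, and it is affine and weak$^*$ continuous in $x$. Let $R$ be the kernel of $\F\to Q$, and $\mathcal M$ the compact convex semigroup of means concentrated on $R$.

Choose a minimal nonempty closed convex left ideal $\mathcal L\subset\mathcal M$. For $x\in\mathcal L$, the map $y\mapsto yx$ of $\mathcal L$ has a fixed point by the Markov-Kakutani theorem. Its fixed points form a closed convex left ideal, so $yx=y$ for all $x,y\in\mathcal L$. Fix $e\in\mathcal L$. Then
\begin{equation}\label{absorb}
exe=e\qquad\text{for all }x\in\mathcal M.
\end{equation}
Every conjugate $e'=f^{-1}ef$, $f\in\F$, also satisfies \eqref{absorb}. Hence
\[
e'xe=e'x(ee'e)=\big(e'(xe)e'\big)e=e'e\qquad\text{for all }x\in\mathcal M.
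\]
Let $f$ lift $q\in Q$. A mean on the fiber over $q$ has the form $y=fx$ with $x\in\mathcal M$, and $eye=fe'xe=fe'e$ does not depend on $y$. Call this mean $m_q$. It is concentrated on the fiber over $q$, and
\[
m_qm_{q'}=e(yeey')e=m_{qq'}.
\]
For a bounded cochain $\beta$ of $\F$ put
\[
m^*\beta[q_1|\cdots|q_k]=\int dm_{q_1}(f_1)\cdots\int dm_{q_k}(f_k)\,\beta[f_1|\cdots|f_k].
\]
The multiplicativity of $m$ gives $m^*\delta=\delta m^*$.

The chains $w=\sum a_i\tilde\theta_i$ form a convex set. Suppose their boundaries stay at positive distance from zero. By the Hahn-Banach theorem there is a bounded $\beta$ with $\langle\delta\beta,w\rangle\ge1$ for all such $w$. The lifts are chosen independently, so the infima of $a_i\,\delta\beta$ over the lifts of $\theta_i$ have sum at least $1$. By positivity of means,
\[
1\le\Big\langle m^*\delta\beta,\sum a_i\theta_i\Big\rangle=\Big\langle\delta m^*\beta,\sum a_i\theta_i\Big\rangle=0,
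\]
a contradiction.
\end{proof}

\subsection{A universal cycle}

Fix $p\ge1$. In the rest of this section $S,T$ denote nonempty proper subsets of $[p]$. Let $\F$ be the free group on symbols $x_1,\dots,x_p$ and $s_S$, and put $x_0=1$. Let $Q=\F/R$ be defined by the relations
\begin{align}
&s_S^2=1,\qquad s_Ss_T=s_Ts_S\quad(T\subset S),\label{rel1}\\
&s_S\ \text{commutes with}\ x_a^{-1}x_b\quad(a,b\in S).\label{rel2}
\end{align}
Put $\sg(s_S)=-1$ and $\sg(x_a)=1$.

A \emph{flag} $\Ff$ is a possibly empty family of sets $S$, totally ordered by inclusion. Let $W_\Ff$ be the finite subgroup of $Q$ generated by the $s_S$ with $S\in\Ff$. Let $\ell(\Ff)$ be the least element of the smallest member of $\Ff$, with $\ell(\emptyset)=0$.

The order complex of the set of flags is the cone on the second barycentric subdivision of $\p\Delta^p$, so it is a $p$-ball. The labeling $\ell$ maps it simplicially to $\Delta^p$. On the boundary this map is a composite of two simplicial approximations to the identity. We orient the ball so that $\ell$ has degree one. With the corresponding signs, define
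\begin{equation}\label{universal}
Z=\sum_{\Ff_0\subsetneq\dots\subsetneq\Ff_p}\pm\ \mathop{\rm average}_{w_i\in W_{\Ff_i}}\ \big(x_{\ell(\Ff_0)}w_0,\dots,x_{\ell(\Ff_p)}w_p\big)\in C_p(Q,\sg).
\end{equation}

\begin{lemma}
The chain $Z$ is a cycle.
\end{lemma}

\begin{proof}
The interior faces cancel in pairs. A boundary face is a chain $\Ff_1\subsetneq\dots\subsetneq\Ff_p$ with $\Ff_1=\{S\}$. All its labels lie in $S$, and $s_S\in W_{\Ff_i}$ for all $i$. Take $a\in S$ and put $t=x_as_Sx_a^{-1}$. By \eqref{rel2}, $tx_b=x_bs_S$ for $b\in S$. Thus left translation by $t$ preserves the averaged face. Since $\sg(t)=-1$, this face is zero.
\end{proof}

\subsection{Discretizing a measure cycle}\label{sub-discrete}

\begin{theorem}\label{thm-chains}
Let $\G\subset\D$ be dense, and let $\nu$ be a measure $p$-cycle supported on $\Uc$-small simplices. There are a compact set $K\subset\Uc$ and a bounded sequence $w_i\in C_p(\G)$ of finite chains of $K$-small simplices such that
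\[
\|\p w_i\|\to0,\qquad\langle c,w_i\rangle\to\int c\,d\nu
\]
for every continuous alternating cochain $c$ on $\Uc$-small simplices.
\end{theorem}

\begin{proof}
Let $K_0\subset\Uc$ be the compact set of all $g_a^{-1}g_b$ with $(g_0,\dots,g_p)\in{\rm supp}\,\nu$. Fix a metric on $\D$ and $\eta>0$. Choose a Borel map $r:K_0\to\G$ with finite image that moves points by less than $\eta$. Send a simplex to the array
\[
\theta=(\theta_{ab})_{a<b},\qquad\theta_{ab}=r(g_a^{-1}g_b).
\]
The image of $\nu$ is a finitely supported measure on arrays. For each $S$, its push-forward under $\theta\mapsto\theta|_S=(\theta_{ab})_{a,b\in S}$ is zero. These are linear equations with rational coefficients. We may therefore change the weights, by less than $\eta$ in total and without enlarging the support, to make them rational while keeping the equations. Write the result as
\[
\frac{M}{|A|}\sum_{\alpha\in A}\varepsilon(\alpha)\,\delta_{\theta(\alpha)},\qquad \varepsilon(\alpha)=\pm1,\quad 0\le M\le\|\nu\|+\eta,
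\]
with $A$ finite. If the measure is zero, we use the zero chain in what follows. Every fiber of $\alpha\mapsto\theta(\alpha)|_S$ contains equally many elements of each sign. So the set $\mathcal I_S$ of involutions of $A$ that reverse $\varepsilon$ and preserve $\theta|_S$ is nonempty.

\emph{An almost-representation.} Let $\mathcal X=A\times\prod_S\mathcal I_S$, and regard $\varepsilon$ and $\theta$ as functions on $\mathcal X$. Following \cite{Ga}, define
\[
s_S(\alpha,(\Lambda_T))=(\Lambda_S\alpha,(\Lambda'_T)),\qquad
\Lambda'_T=\begin{cases}\Lambda_S\Lambda_T\Lambda_S,&T\subset S,\\ \Lambda_T,&\text{otherwise.}\end{cases}
\]
This is an involution that reverses $\varepsilon$ and preserves $\theta|_S$. Let $T\subsetneq S$. Both $s_Ss_T$ and $s_Ts_S$ send $\alpha$ to $\Lambda_S\Lambda_T\alpha$. Both conjugate $\Lambda_{T'}$ by $\Lambda_S\Lambda_T$ when $T'\subset T$, conjugate it by $\Lambda_S$ for the other $T'\subset S$, and fix the remaining coordinates. Thus \eqref{rel1} holds.

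Send $x_a$ to the function $\theta_{0a}:\mathcal X\to\G$, with $\theta_{00}=1$. We obtain a homomorphism
\[
\varrho_\eta:\F\to\G^{\mathcal X}\rtimes{\rm Sym}(\mathcal X).
\]
For $a<b$ in $S$, the function $\theta_{0a}^{-1}\theta_{0b}$ is uniformly close to $\theta_{ab}$, which is invariant under $s_S$. Hence the commutators \eqref{rel2} are mapped to functions that tend uniformly to $1$ as $\eta\to0$. The values of the generators approach a fixed compact set, so conjugation by a fixed word preserves this property. Consequently
\begin{equation}\label{kernel}
\text{for each }f\in R,\ \ \varrho_\eta(f)\in\G^{\mathcal X}\ \text{ tends uniformly to $1$ as }\eta\to0.
\end{equation}

\emph{The chains.} For $f_0,\dots,f_k\in\F$ write $\varrho_\eta(f_i)=h_i\pi_i$, with $h_i$ a function and $\pi_i$ a permutation, and put
\[
J_\eta(f_0,\dots,f_k)=\frac{M}{|\mathcal X|}\sum_{y\in\mathcal X}\varepsilon(y)\,\big(h_0(y),\dots,h_k(y)\big).
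\]
Left multiplication by $x_a$ does not change this chain, and left multiplication by $s_S$ changes its sign. So $J_\eta:C_\bullet(\F,\sg)\to C_\bullet(\G)$ is a chain map of norm at most $M$.

By Lemma \ref{lem-lift} choose a lift $Z_i$ of $Z$ with $\|\p Z_i\|<1/i$. This choice is made \emph{before} that of $\eta$. The norms $\|J_\eta Z_i\|$ are bounded, and $\|\p J_\eta Z_i\|\le M/i$. The finitely many tuples of $Z_i$ differ from those in \eqref{universal} by elements of $R$. The $w_j$ in \eqref{universal} are mapped to permutations. By \eqref{kernel}, as $\eta\to0$ the simplices of $J_\eta Z_i$ therefore become uniformly close to the corresponding simplices
\[
\big(\theta_{0\ell(\Ff_0)}(y),\dots,\theta_{0\ell(\Ff_p)}(y)\big).
\]
For an alternating $c$, the signed sum over flags of the values on these simplices is $c(1,\theta_{01}(y),\dots,\theta_{0p}(y))$, because $\ell$ has degree one. After summing over $y$ with the weights above, this tends to $\int c\,d\nu$.

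Choose $\eta_i\to0$ so fast that these approximations hold to within $1/i$, and that all quotients of vertices in $w_i=J_{\eta_i}Z_i$ lie in $\Uc$ within $1/i$ of $K_0$. The union $K$ of $K_0$ and these finite sets of quotients is compact.
\end{proof}

\section{The characteristic map}

In this section we attach a local group cocycle to each Gelfand-Fuks class. We show that a locally bounded cyclic primitive gives a bounded primitive of this cocycle, and then prove Theorem \ref{main}.

\subsection{The local cocycle of a Gelfand-Fuks class}

\begin{proposition}\label{prop-local}
Let $\omega$ be a continuous $p$-cocycle of $\Fa_n$ with $[\omega]\ne0$, and let $y_0\in F^+$. There are a Bott cochain $\gamma$ of total degree $p-1$, a box $P$ centered at $y_0$, a neighborhood $\Uc$, and an alternating regular local $p$-cocycle $c$, such that
\begin{equation}\label{descent}
(\Vc\omega-{\bf d}\gamma)(g_0,\dots,g_k)=\begin{cases}c(g_0,\dots,g_p),&k=p,\\0,&k\ne p,\end{cases}\qquad\text{on }g_0P
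\end{equation}
for all $\Uc$-small tuples. Moreover $\langle\lambda c,z\rangle\ne0$ for some cycle $z\in\wedge^p\Ft$.
\end{proposition}

\begin{proof}
Say that a Bott cochain \emph{vanishes near $y_0$} if, for some $P$ and $\Uc$ as above, its value on each $\Uc$-small tuple vanishes on $g_0P$. Since $P$ and $\Uc$ may be shrunk, such cochains form a subcomplex.

Let $H$ be the radial Poincar\'e operator centered at $y_0$, multiplied by a cutoff function equal to $1$ near $y_0$. Suppose $\alpha\in C^{k,q}$, $q>0$, and $d\alpha$ vanishes near $y_0$. Then
\[
\alpha'(g_0,\dots,g_k)=\frac1{k+1}\sum_ag_aHg_a^{-1}\alpha(g_0,\dots,g_k)
\]
belongs to $C^{k,q-1}$, and $\alpha-d\alpha'$ vanishes near $y_0$. We use this to remove the components of $\Vc\omega$ one at a time, starting with $k=0$. What remains near $y_0$ is a cocycle of bidegree $(p,0)$ with constant values. This gives $\gamma$ and $c$.

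Applying $\lambda$ to a Bott cochain gives an invariant form on $G\times F^+$. Pull it back by $g\mapsto(g,gy_0)$. The resulting chain map $E$ takes values in Lie algebra cochains, and kills the cochains that vanish near $y_0$. Hence $\lambda c=E\Vc\omega-dE\gamma$.

The integrand of \eqref{vanEst} is multilinear in the $k$ differences $g_a\nabla-g_0\nabla$. So in $\lambda\Vc\omega$ each derivative falls on the corresponding difference, and the volume of $\Delta^k$ cancels the factor $k!$ from antisymmetrization. Thus $\lambda\Vc\omega$ is the pull-back of $\tilde\omega$ by $(g,y)\mapsto s_{g\nabla}(y)$. Since $s_{g\nabla}(gy_0)=g\,s_\nabla(y_0)$, the cochain $E\Vc\omega$ is, up to sign, $\omega$ evaluated on Taylor series in the frame $y_0$.

Let $x^0\in\R^n$ be the base point of $y_0$, and put $v_k=e^{i(x_k-x_k^0)}-1$. These are formal coordinates at $x^0$, and
\[
\frac{\p}{\p v_k}=-ie^{-i(x_k-x^0_k)}\frac{\p}{\p x_k}.
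\]
So the Lie algebra $\mathfrak p$ of polynomial vector fields in $v$ is contained in $\Ft\otimes\C$, and its completion is $\Fa_n\otimes\C$. The complex $\wedge^\bullet\mathfrak p$ is the direct sum of its weight subcomplexes for the Euler field. Each is finite dimensional in every degree, and the continuous cochain complex is the direct sum of their duals. Therefore $\omega$ is nonzero on some cycle of $\mathfrak p$. The real or the imaginary part of that cycle is the required $z$.
\end{proof}

\subsection{From cyclic cochains to group cochains}

Fix $p\ge0$. Let $P_0\subset\dots\subset P_{p+1}$ be boxes with $\Uc P_k\subset P_{k+1}$, and let $K\subset\Uc$ be compact.

\begin{lemma}\label{lem-T}
To the $K$-small tuples $\g\in\G^{k+1}$, $k\le p$, one can assign chains
\[
T(\g)\in CP_{m+k}\big(M_{[k]}(g_0\cdot A_{P_k})\big),\qquad T(h\g)=h\cdot T(\g),
\]
with the following properties.
\begin{enumerate}
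\item[(i)] $(b+B)T(\g)=\sum_i(-1)^iT(\p_i\g)$, where faces are included as matrix corners. For $k=0$ the right side is zero.
\item[(ii)] The chains $T(\g)$ with $g_0=1$ form a bounded set.
\item[(iii)] $\langle\Phi_{[k]}(u),T(\g)\rangle=u(0,\dots,k)$ for every alternating scalar $k$-cochain $u$ on $[k]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By equivariance we may take $g_0=1$. By (P1) and (P2), there is a cycle $T(1)$ on which $\Phi_{[0]}(1)$ has value $1$. For $k>0$ we require in addition that $T(\g)$ lie in the closed subcomplex
\[
\mathcal N_k=\ker\Phi_{[k]}(1)\subset CP_\bullet(M_{[k]}(A_{P_k})).
\]
This subcomplex is acyclic, again by (P1) and (P2).

Suppose $T$ is defined below degree $k$. The right side of (i) is a cycle supported in $P_k$. It lies in $\mathcal N_k$: for $k=1$ the two values of $\Phi(1)$ cancel, and for $k>1$ all of them vanish. As $\g$ varies these cycles form a bounded set, since $K$ acts equicontinuously. The space is nuclear Fr\'echet, so this set is relatively compact. Now $b+B$ maps $\mathcal N_k$ onto its closed subspace of cycles, and compact sets lift to compact sets under a continuous linear surjection of Fr\'echet spaces. Choosing $T(\g)$ in such a lift gives (i) and (ii).

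For (iii) with $k>0$, write $u=\delta v$ with $v$ alternating. By (P2), (i) and induction,
\[
\langle\Phi_{[k]}(\delta v),T(\g)\rangle=\sum_i(-1)^iv(0,\dots,\hat\imath,\dots,k)=u(0,\dots,k).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Suppose $[\xi]\neq0$. By (P3), $\xi$ is cohomologous to $\kappa(\omega_p+\omega_{p+2}+\cdots)$, a finite sum in which each $\omega_j$ is a $j$-cocycle of $\Fa_n$ and $[\omega_p]\ne0$. We omit the exact $\omega_j$. Characteristic cochains satisfy \eqref{lb} everywhere, so we may assume
\[
\Phi\Vc(\omega_p+\omega_{p+2}+\cdots)=(b+B)\psi,
\]
where $\psi$ satisfies \eqref{lb} for some box $P$ and some $\Uc$.

Apply Proposition \ref{prop-local} to each $\omega_j$ at the center of $P$. We obtain $\gamma_j$ and $c_j$, and we shrink $P$ and $\Uc$ so that all the identities \eqref{descent} hold. The cochain $\psi'=\psi-\sum\Phi(\gamma_j)$ still satisfies \eqref{lb}, and
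\begin{equation}\label{psi'}
(b+B)\psi'=\sum_j\Phi(\Vc\omega_j-{\bf d}\gamma_j).
\end{equation}
Choose boxes $P_0\subset\dots\subset P_{p+1}=P$, each in the interior of the next, and shrink $\Uc$ so that $\Uc P_k\subset P_{k+1}$.

If $p\ge1$, Proposition \ref{prop-local}, Proposition \ref{prop-measure} and Theorem \ref{thm-chains} give a compact $K\subset\Uc$ and finite $K$-small chains $w_i$ of $\G$ with
\begin{equation}\label{chains}
\|\p w_i\|\to0,\qquad\lim_i\,\langle c_p,w_i\rangle\ne0.
\end{equation}
If $p=0$, take $K=\{1\}$. Let $T$ be given by Lemma \ref{lem-T}.

Let $\g$ be a $K$-small tuple with $g_0=1$ and $k\le p$. For $f\in A_{P_k}$ we have
\[
U_{g_a}^{-1}fU_{g_b}=U_{g_a^{-1}g_b}\,(g_b^{-1}\cdot f),\qquad g_b^{-1}\cdot f\in A_P.
\]
By \eqref{lb}, the cochains $j_\g^*\psi'$ are therefore equicontinuous on $M_{[k]}(A_{P_k})$. They extend to the completed complex, as does the pull-back of \eqref{psi'}. By Lemma \ref{lem-T}(ii),
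\[
\beta(\g)=\langle j_\g^*\psi',T(\g)\rangle
\]
is a bounded function on the $K$-small $(p-1)$-simplices of $\G$.

Now evaluate the pull-back of \eqref{psi'} on $T(\g)$, for a $K$-small $p$-simplex $\g$. The left side is $\delta\beta(\g)$ by Lemma \ref{lem-T}(i). Since $g_0P_p\subset g_aP$ for all $a$, it follows from (P2) and \eqref{descent} that the right side is
\[
\sum_j\langle\Phi_{[p]}(\g^*c_j),T(\g)\rangle.
\]
For $j>p$ the alternating $j$-cochain $\g^*c_j$ on $p+1$ points is zero. The term $j=p$ equals $c_p(\g)$ by Lemma \ref{lem-T}(iii). Hence $c_p=\delta\beta$.

For $p=0$ this says that the nonzero constant $c_0$ vanishes. For $p\ge1$ it gives
\[
|\langle c_p,w_i\rangle|\le\|\beta\|_\infty\,\|\p w_i\|\to0,
\]
which contradicts \eqref{chains}. This proves the main assertion. Statement (a) follows, because continuous cochains on $\Ac^\infty_\G$ restrict to locally bounded cochains on $\Ac_\G$.

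For (b), we may discard the values of the primitive on monomials with $g_0\cdots g_k\ne1$, since $\chi(\xi)$ vanishes there and $b+B$ preserves this decomposition. It remains to apply the following lemma, whose proof is the gluing argument of Peetre's theorem. \qed

\begin{lemma}
Let $\psi$ be a periodic cochain on $\Ac_\D$ that vanishes unless $g_0\cdots g_k=1$. Assume that $\psi(U_{g_0}f_0,\dots,U_{g_k}f_k)$ is continuous in the $f_a$. Assume also that, among tuples with product $1$, it depends on $g_a$ only through its germ along the projection of ${\rm supp}\,f_a$ to $\R^n$. Then $\psi$ is locally bounded.
\end{lemma}

\begin{proof}
Choose closed cubes $V_i\subset\R^n\setminus\{0\}$ converging to $0$, and cutoff functions $\vartheta_i$ equal to $1$ near $V_i$, with disjoint supports also converging to $0$. Fix a box $W$ in ${\rm GL}_n^+(\R)$.

Suppose the conclusion fails for every box $V_i\times W$. After passing to a subsequence, it fails for one component of $\psi$. So there are $g_{0,i},\dots,g_{k,i}$, with product $1$ and as close to the identity as we wish, and functions $f_{a,i}$ supported in $V_i\times W$, such that
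\[
\|f_{a,i}\|_{C^i}\le1/i,\qquad|\psi(U_{g_{0,i}}f_{0,i},\dots,U_{g_{k,i}}f_{k,i})|\ge1.
\]
Put
\[
h_a=\id+\sum_i\vartheta_i\,(g_{a,i}-\id)\quad(a\ge1),\qquad h_0=(h_1\cdots h_k)^{-1}.
\]
If the $g_{a,i}$ tend to the identity fast enough, each $h_a$ is a smooth diffeomorphism that agrees with $g_{a,i}$ near $V_i$. Then $|\psi(U_{h_0}f_{0,i},\dots,U_{h_k}f_{k,i})|\ge1$ for all $i$, although $f_{a,i}\to0$ in $C_c^\infty(F^+)$. This contradicts continuity.
\end{proof}

\begin{remark}\label{rem-free}
For a general dense $\G$ the bound on $\psi$ cannot be omitted. Suppose $\G$ is free. The Bott complex of all $\G$-cochains computes $H^\bullet_\G(F^+)$, which vanishes above degree $1+\dim{\rm SO}(n)$. The nonzero Gelfand-Fuks classes of degree $n^2+2n$ are then coboundaries on $\Ac_\G$. If $\G$ is also dense, they are nevertheless nonzero on $\Ac_\G^\infty$. In particular, Theorem \ref{main} does not assert that the classes pair nontrivially with $K$-theory.
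\end{remark}

\begin{remark}\label{rem-open}
For $\G=\D$, the last step towards unrestricted primitives would be to close up the chains \eqref{chains}. It would suffice that each $\p w_i$ bound a finite $K'$-small chain $w_i'$ with $\|w'_i\|\to0$, for one compact $K'\subset\Uc$. This is a local form of the uniform boundary condition of Matsumoto-Morita \cite{MM}. Then $w_i-w_i'$ would be a finite cycle on which $c_p$ is nonzero for large $i$, and the identity $c_p=\delta\beta$ would be impossible for any $\beta$. We do not know whether this filling property holds.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AC} L. Accornero and M. Crainic, \emph{Haefliger's differentiable cohomology}, arXiv:2012.07777.
\bibitem{Bo} A. Bouarich, \emph{Suites exactes en cohomologie born\'ee r\'eelle des groupes discrets}, C. R. Acad. Sci. Paris \textbf{320} (1995).
\bibitem{Co} A. Connes, \emph{Noncommutative geometry}, Academic Press, 1994.
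\bibitem{CM98} A. Connes and H. Moscovici, \emph{Hopf algebras, cyclic cohomology and the transverse index theorem}, Comm. Math. Phys. \textbf{198} (1998).
\bibitem{Cu} J. Cuntz, \emph{Bivariante $K$-Theorie f\"ur lokalkonvexe Algebren und der Chern-Connes-Charakter}, Doc. Math. \textbf{2} (1997).
\bibitem{Da} M. M. Day, \emph{Amenable semigroups}, Illinois J. Math. \textbf{1} (1957).
\bibitem{Fa} J. Farre, \emph{Borel and volume classes for dense representations of discrete groups}, Int. Math. Res. Not. (2022).
\bibitem{Fu} D. B. Fuks, \emph{Non-trivialit\'e des classes caract\'eristiques de $\mathfrak g$-structures. Applications aux classes caract\'eristiques de feuilletages}, C. R. Acad. Sci. Paris \textbf{284} (1977).
\bibitem{Ga} A. A. Gaifullin, \emph{Universal realisators for homology classes}, Geom. Topol. \textbf{17} (2013).
\bibitem{He} J. L. Heitsch, \emph{Independent variation of secondary classes}, Ann. of Math. \textbf{108} (1978).
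\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone-\v Cech compactification}, de Gruyter, 1998.
\bibitem{Hu08} S. Hurder, \emph{Classifying foliations}, arXiv:0804.1240.
\bibitem{Hu23} S. Hurder, \emph{Characteristic classes for flat ${\rm Diff}(M)$-foliations}, arXiv:2311.09160.
\bibitem{Hu24} S. Hurder, \emph{Rigid secondary characteristic classes}, arXiv:2403.09371.
\bibitem{MM} S. Matsumoto and S. Morita, \emph{Bounded cohomology of certain groups of homeomorphisms}, Proc. Amer. Math. Soc. \textbf{94} (1985).
\bibitem{Mo} H. Moscovici, \emph{Geometric construction of Hopf cyclic characteristic classes}, Adv. Math. \textbf{274} (2015), arXiv:1404.5936.
\bibitem{Na} S. Nariman, \emph{The van Est isomorphism for diffeomorphism groups as homotopy descent}, arXiv:2612.10479.
\bibitem{RS} B. Rangipour and S. S\"utl\"u, \emph{Characteristic classes of foliations via SAYD-twisted cocycles}, arXiv preprint, 2012.
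\bibitem{Sh} E. T. Shavgulidze, \emph{Some properties of quasi-invariant measures on groups of diffeomorphisms of the circle}, Russ. J. Math. Phys. \textbf{7} (2000).
\bibitem{Th} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, Chapter 6.
\end{thebibliography}
\end{document}
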